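# Steiner Tree on unit disk graphs in time $2^{O(\sqrt{k\log n})}\,n^{O(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Steiner Tree on $n$ given unit disks, with $t$ terminals and at most $k$ Steiner vertices, in deterministic time $2^{O(\sqrt{\min\{t,k\}\log n})}n^{O(1)}$. This improves both the $n^{O(\sqrt{t+k})}$ and the $2^{O(k)}n^{O(1)}$ algorithm of Bhore, Carmi, Kolay and Zehavi. It also improves the later $n^{O(\sqrt t)}$ algorithm of Bhore, Esmer, Marx and Węgrzycki. The method gives faster algorithms for edge-weighted planar graphs and for rectilinear Steiner trees as well. The main step computes, in polynomial time, a code that describes the depth-first order of the terminals in the unknown optimal tree using $O(1)$ bits per terminal.

## 1. Introduction

In Steiner Tree we are given an $n$-vertex graph $G$, a set $R$ of $t$ terminals and an integer $k$. The question is whether some tree in $G$ contains $R$ and at most $k$ other vertices, called Steiner vertices. Let $q\le t$ be the number of components of $G[R]$.

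Disk graphs are given by closed disks with rational centres and radii. Logarithms are binary, and $O^*$ hides factors polynomial in the bit length of the input.

### Previous results

For unit disk graphs the following bounds were known.

- Bhore, Carmi, Kolay and Zehavi [1] obtained $n^{O(\sqrt{t+k})}$ and $O^*(2^{O(k)})$. Their second algorithm in fact takes time $O^*(2^{O(q)})$.
- Bhore, Esmer, Marx and Węgrzycki [2] obtained $n^{O(\sqrt t)}$, even for weighted disks of arbitrary radii. With the reweighting in Section 6.2, this gives $n^{O(\sqrt q)}$.
- De Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden [3] obtained $2^{O(\sqrt n)}$.

For planar graphs, Marx, Pilipczuk and Pilipczuk [4] obtained $n^{O(\sqrt t)}$. For rectilinear Steiner trees on $n$ points, Fomin, Lokshtanov, Kolay, Panolan and Saurabh [5] obtained $2^{O(\sqrt n\,\log n)}$.

### New results

All algorithms below are deterministic.

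**Theorem 1.** In a unit disk graph, a Steiner tree with the fewest Steiner vertices can be found in time $O^*(2^{O(\sqrt{q\log n})})$. The decision problem can be solved in time
$$O^*\big(2^{O(\sqrt{\min\{t,k\}\,\log n})}\big).$$

The exponents in the earlier bounds are $q$, $\sqrt q\,\log n$ and $\sqrt n$. The new exponent $\sqrt{q\log n}$ is asymptotically smaller than all three whenever $\log n\ll q\ll n/\log n$. For $q=O(\log n)$ the problem was already polynomial. By the AM–GM inequality, Theorem 1 also gives time $O^*((1+\varepsilon)^{\min\{t,k\}}n^{O(1/\varepsilon)})$ for every $0<\varepsilon\le1$.

**Theorem 2.** Consider a disk graph whose radii differ by a factor of at most $\sigma$ and whose non-terminals have weights in $\{1,\dots,W\}$. A minimum-weight Steiner tree can be found in time
$$O^*\big(2^{O(\sqrt{q\log n\log K})}\big),\qquad K=\min\{2q,\ \sigma+\log(2W)\}.$$

For arbitrary radii and weights, this is never worse than $n^{O(\sqrt t)}$, and it is better whenever $t=n^{o(1)}$ and $t\to\infty$.

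**Theorem 3.** In a planar graph with nonnegative edge weights written in binary, a minimum-weight Steiner tree can be found in time $O^*(2^{O(\sqrt{t\log n})})$. A shortest rectilinear Steiner tree of $n$ points can be found in time $O^*(2^{O(\sqrt{n\log n})})$.

### Relation to recent work on satisfiability

By [2], an $O^*(2^{o(k+t)})$ algorithm for unit disks would contradict the Exponential Time Hypothesis (ETH). Hence so would replacing $q$ by any function $o(q)$ in Theorem 1. A refutation of ETH has recently been announced [17], so I do not claim this as a lower bound.

Subexponential algorithms for bounded-size Set Cover [18] and for weighted Steiner Tree [19] have since been announced. The precise bound of [19] was not available to me. However, the reported SAT algorithms do not save a fixed power in the exponent [20]. An $O^*(2^{O(t^{1-\varepsilon})})$ algorithm for Steiner Tree in general graphs would give such a saving in terms of formula size, by the standard reduction. Theorem 1 does save a fixed power of $q$ once $q\ge(\log n)^{1+\delta}$. Nothing below depends on these preprints or on any complexity hypothesis.

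### Method and credit

An exchange argument limits how the optimal tree can cross any other path. Through linear programming duality, this limit yields a short code for the order of the terminals (Section 3). The tree can then be cut into $O(1+q/\log n)$ pieces, all from a list of polynomial size (Section 4). Planar separators assemble the pieces in time $n^{O(1+\sqrt{q/\log n})}$ (Section 5).

Several ingredients have precedents:

- cutting an optimal tree at guessed vertices [7];
- guessing separators of a planar structure defined by the solution [2, 8];
- restricting a dynamic program to few terminal sets [4, 9];
- the lune property of Steiner trees [10];
- duality between flows and metrics combined with crossing bounds [11, 12], and the standard sampling proof of the crossing lemma.

The new step is Lemma 6, together with its use to handle $\Theta(\log n)$ terminals with one polynomial-size guess.

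## 2. A general statement

In Sections 2–5, $G=(V,E)$ is a connected $n$-vertex graph with nonnegative integer weights $w$ on $V\cup E$. The terminal set is $T$, with $|T|=q\ge2$. We are given a straight-line drawing in which the vertices are distinct rational points and no vertex lies inside an edge. Edges may cross.

To break ties, number the elements of $V\cup E$ as $a_1,\dots,a_\nu$ and put
$$w^*(a_i)=2^{\nu+1}w(a_i)+2^i .$$
Distinct subgraphs have distinct $w^*$-weights, and $w(F)<w(F')$ implies $w^*(F)<w^*(F')$. The word *lightest* always refers to $w^*$.

For nonempty $X\subseteq V$, let $\mathrm{St}(X)$ be the lightest connected subgraph containing $X$. It is a tree with all its leaves in $X$. The Dreyfus–Wagner algorithm [6] computes it in time $O^*(3^{|X|})$. (To allow vertex weights, subtract the weight of the common vertex when joining two subtrees.) Put
$$A=\mathrm{St}(T),\qquad P_{uv}=\mathrm{St}(\{u,v\}),\qquad \mathcal P=\{P_{uv}:u\ne v\}.$$

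The *key vertices* of $A$ are the terminals and the vertices of degree at least three in $A$. They divide $A$ into at most $2q$ edge-disjoint *key paths*. The key path with ends $u,v$ is $P_{uv}$, since otherwise replacing it by $P_{uv}$ would make $A$ lighter.

A relation $\to$ on $\mathcal P$ is a *$K$-charging* if it has these two properties.

- **(C1)** If the drawings of $P,Q\in\mathcal P$ intersect, including when $P=Q$, then $P\to Q$ or $Q\to P$.
- **(C2)** For every $Q\in\mathcal P$, at most $K$ key paths $P$ of $A$ satisfy $P\to Q$.

**Theorem 4.** Suppose that $A$ is drawn without crossings and that we are given $K\ge2$ and a $K$-charging. Then $A$ can be computed in time $O^*(2^{O(\sqrt{q\log n\log K})})$.

The complete relation is a $2q$-charging, so we may assume $K\le2q$.

We first record that parts of $A$ are determined by their interfaces. A *demand* is a triple $(X,\Pi,\pi)$, where $X\subseteq T$, $\emptyset\ne\Pi\subseteq V$, and $\pi$ is a partition of $\Pi$. A subgraph $F$ *meets* the demand if:

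- it contains $X\cup\Pi$;
- each class of $\pi$ lies in one component of $F$;
- every vertex of $X$ is connected in $F$ to some vertex of $\Pi$.

**Lemma 5.** Let $J$ be a subgraph of $A$. Let $\emptyset\neq\Pi\subseteq V(J)$ contain every vertex of $J$ incident with an edge of $E(A)\setminus E(J)$. Suppose that
$$(T\cap V(J))\setminus\Pi\ \subseteq\ X\ \subseteq\ T\cap V(J),$$
and let $\pi$ partition $\Pi$ according to the components of $J$. Then $J$ is the lightest subgraph meeting $(X,\Pi,\pi)$. If $J$ is connected, then $J=\mathrm{St}(X\cup\Pi)$.

*Proof.* Since $A$ is connected and $\Pi\ne\emptyset$, every component of $J$ intersects $\Pi$. So $J$ meets the demand.

Let $J'$ also meet it. Obtain $B$ from $A$ by deleting $E(J)$ and $V(J)\setminus\Pi$. On the path in $A$ between two vertices of $B$, each maximal subpath in $J$ has both ends in one class of $\pi$. Hence all of $B$ lies in one component of $B\cup J'$. Every terminal outside $B$ is in $X$, so it lies in that component too. Therefore
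$$w^*(A)\le w^*(B\cup J')\le w^*(B)+w^*(J')-w^*(\Pi)=w^*(A)-w^*(J)+w^*(J').$$
Thus $w^*(J)\le w^*(J')$. The last assertion follows because $\mathrm{St}(X\cup\Pi)$ meets the demand. ∎

## 3. Predicting the order of the terminals

An ordering $s_1,\dots,s_q$ of $T$ is a *traversal* if each edge of $A$ lies on the $s_i$–$s_{i+1}$ path of $A$ for at most two indices $i$.

**Lemma 6.** In polynomial time we can compute bijections $\mathrm{rk}_s:T\setminus\{s\}\to\{1,\dots,q-1\}$, one for each $s\in T$, such that every traversal satisfies
$$\sum_{i=1}^{q-1}\log \mathrm{rk}_{s_i}(s_{i+1})\le q(3\log K+27).$$

We derive this from a statement about a single scale.

**Lemma 7.** For each integer $0\le j\le\lceil\log q\rceil$, we can compute in polynomial time a set $E_j$ of at most $8\cdot4^jq$ terminal pairs such that every traversal has $\{s_i,s_{i+1}\}\notin E_j$ for at most $16Kq\,2^{-j}$ indices $i$.

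*Proof.* A *route* $\rho$ is a path $v_0v_1\dots v_r$ in the complete graph on $V$ whose ends are two distinct terminals. Write $e(\rho)=\{v_0,v_r\}$. The *legs* of $\rho$ are the paths $P_{v_{i-1}v_i}$, and we write $P\in\rho$ if $P$ is a leg.

Put $D=8^j$. Consider the following linear program in variables $x_\rho\ge0$, where $y_P$ abbreviates $\sum_{\rho\ni P}x_\rho$:
$$
\begin{aligned}
\text{maximise}\quad&\textstyle\sum_\rho x_\rho\\
\text{subject to}\quad
&\textstyle\sum_{\rho:\,e(\rho)=e}x_\rho\le1&&\text{for each terminal pair }e,\\
&\textstyle\sum_{P:\,P\to Q}y_P\le D&&\text{for each }Q\in\mathcal P,\\
&\textstyle\sum_Py_P\le Dq .
\end{aligned}
$$

*Step 1: the optimum is at most $4^{j+1}q$.* Fix a feasible solution of value $M$. Say that two routes *conflict* if their four ends are distinct and a leg of one intersects a leg of the other in the drawing. By (C1),
$$\sum_{\{\rho,\rho'\}\text{ conflicting}}x_\rho x_{\rho'}\ \le\ \sum_Q y_Q\sum_{P:\,P\to Q}y_P\ \le\ D^2q .$$

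For each terminal pair independently, choose at most one route with those ends, choosing $\rho$ with probability $x_\rho$. Independently keep each terminal with probability $p=4^{-j}$. A chosen route *survives* if both its ends are kept. In expectation, $p^2M$ routes survive, and they form at most $p^4D^2q$ conflicting pairs.

Delete one route from each surviving conflicting pair. The remaining routes are the edges of a simple graph on the kept terminals. Draw each of them as a polygonal arc inside the union of its legs. Arcs without a common end are disjoint. They remain disjoint after a small perturbation, with ends fixed, that puts the drawing in general position.

The Hanani–Tutte theorem [13] states that a graph is planar if it has a drawing in which every two edges without a common end cross an even number of times. So our graph is planar, and it has at most three times as many edges as vertices. Taking expectations gives $p^2M-p^4D^2q\le3pq$. Hence
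$$M\le 3q/p+p^2D^2q=4^{j+1}q .$$

*Step 2: the dual.* The dual has variables $\alpha_e,\beta_Q,\gamma\ge0$. Put
$$\lambda(P)=\gamma+\sum_{Q:\,P\to Q}\beta_Q .$$
The dual minimises $\sum_e\alpha_e+D\big(\sum_Q\beta_Q+q\gamma\big)$ subject to
$$\alpha_{e(\rho)}+\sum_{P\in\rho}\lambda(P)\ge1\qquad\text{for every route }\rho. \tag{1}$$

These are shortest-path constraints. They hold if and only if there are numbers $d_{s,v}$, for $s\in T$ and $v\in V$, with
$$d_{s,s}=0,\qquad d_{s,v}\le d_{s,u}+\lambda(P_{uv}),\qquad \alpha_{\{s,s'\}}+d_{s,s'}\ge1$$
for all $u\ne v$ and all distinct terminals $s,s'$. So we can compute an optimal dual solution in polynomial time. By Step 1 and strong duality,
$$\sum_e\alpha_e\le4^{j+1}q,\qquad \sum_Q\beta_Q+q\gamma\le4q\,2^{-j}.$$

*Step 3: rounding.* Let $E_j=\{e:\alpha_e\ge1/2\}$. Then $|E_j|\le8\cdot4^jq$. By (C2) and $K\ge2$,
$$\sum_{P\text{ key path}}\lambda(P)\le2q\gamma+K\sum_Q\beta_Q\le4Kq\,2^{-j}.$$

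The key vertices on the $s_i$–$s_{i+1}$ path of $A$ form a route whose legs are key paths. Each key path is a leg of at most two of these routes. Their total $\lambda$-length is therefore at most $8Kq\,2^{-j}$. By (1), each route whose pair of ends is outside $E_j$ has $\lambda$-length greater than $1/2$. The lemma follows. ∎

*Proof of Lemma 6.* Let $j^*=\lceil\log q\rceil$. Take $E_j$ from Lemma 7 for $j<j^*$. Let $E_{j^*}$ consist of all terminal pairs; it also satisfies the size bound. Define
$$\mathrm{lev}(s,s')=\min\{j:\{s,s'\}\in E_j\}.$$
Let $\mathrm{rk}_s$ number the other terminals in nondecreasing order of $\mathrm{lev}(s,\cdot)$.

For a traversal, splitting the following sum at $j=\lceil\log(16K)\rceil$ gives
$$\sum_i\mathrm{lev}(s_i,s_{i+1})\le\sum_{j\ge0}\min\{q,\,16Kq2^{-j}\}\le q(\log K+7).$$

Put $\kappa(s)=1+\sum_{s'\ne s}8^{-\mathrm{lev}(s,s')}$. Each terminal ranked no later than $s'$ contributes at least $8^{-\mathrm{lev}(s,s')}$ to $\kappa(s)$. Thus
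$$\mathrm{rk}_s(s')\le8^{\mathrm{lev}(s,s')}\kappa(s).$$
Also $\sum_s\kappa(s)\le q+2\sum_j8^{-j}|E_j|\le33q$. By concavity, $\sum_s\log\kappa(s)\le q\log33$. Hence
$$\sum_i\log\mathrm{rk}_{s_i}(s_{i+1})\le3q(\log K+7)+q\log33\le q(3\log K+27).\qquad∎$$

## 4. Few pieces from a polynomial list

### Reducing degrees

Choose a small square centred at each $v\in V$. The squares should be pairwise disjoint, and each should meet only edges incident with its centre. Coordinates of polynomial bit length suffice. The points where edges meet the boundary of the square are the *ports* of $v$.

Let $L_v$ be the polygonal path that goes from $v$ straight to one port, and then clockwise along the square until it has visited every port. Its vertices are $v$, the ports, and the corners it passes. Let $\tilde V\supseteq V$ be the set of all these vertices, so $|\tilde V|=O(n^2)$.

For a subgraph $F$ of $G$, let $\tilde F$ consist of the paths $L_v$ for $v\in V(F)$ and, for each edge of $F$, the *shortened edge* between its two ports. Since $A$ has no crossings, $\tilde A$ is a plane straight-line tree of maximum degree at most three.

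For $U\subseteq V(\tilde A)$ we use the following notation.

- $\delta(U)$ is the set of edges of $\tilde A$ with exactly one end in $U$.
- $\Pi(U)$ is the set of $v\in V$ such that $L_v$ contains an end of an edge of $\delta(U)$. Thus $|\Pi(U)|\le2|\delta(U)|$.
- $A\langle U\rangle$ is the subgraph of $A$ formed by every $v$ for which $L_v$ meets $U$, together with every edge whose shortened edge has an end in $U$, and both ends of that edge.

Clearly $A\langle U\cup U'\rangle=A\langle U\rangle\cup A\langle U'\rangle$ and $A\langle V(\tilde A)\rangle=A$.

**Lemma 8.** Let $\emptyset\ne U\subsetneq V(\tilde A)$. For some $\pi$, the graph $A\langle U\rangle$ is the lightest subgraph meeting $(T\cap U,\Pi(U),\pi)$. If $\tilde A[U]$ is connected, then $A\langle U\rangle=\mathrm{St}((T\cap U)\cup\Pi(U))$.

*Proof.* The set $\Pi(U)$ is nonempty, and both it and $T\cap U$ lie in $A\langle U\rangle$. If $v$ is a vertex of $A\langle U\rangle$ outside $\Pi(U)$, then all vertices of $L_v$ lie in $U$. Hence $v\in U$, and all edges of $A$ at $v$ lie in $A\langle U\rangle$. Finally, if $\tilde A[U]$ is connected, so is $A\langle U\rangle$. Now apply Lemma 5. ∎

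### The pieces

Put
$$m_0=8\left\lceil1+\frac{q(6\log K+56)}{\log n}\right\rceil .$$

**Lemma 9.** In polynomial time we can compute a family $\mathcal C$ of $n^{O(1)}$ subtrees of $G$ and a family $\tilde{\mathcal C}$ of $n^{O(1)}$ straight-line trees with vertices in $\tilde V$, with the following property. There is a partition $U_1,\dots,U_m$ of $V(\tilde A)$, with $2\le m\le m_0$, such that for every $i$,
$$|\delta(U_i)|\le3,\qquad A\langle U_i\rangle\in\mathcal C,\qquad \tilde A[U_i]\in\tilde{\mathcal C}.$$

*Proof. The families.* Give a step from terminal $s$ to terminal $s'$ the cost $2+2\log\mathrm{rk}_s(s')$. Call a sequence of distinct terminals *cheap* if its steps have total cost at most $\log n$. A cheap sequence has at most $1+\frac12\log n$ terms, and its contiguous subsequences are cheap.

For fixed $s$, the sum of $2^{-\mathrm{cost}}$ over all steps from $s$ is at most $\sum_{r\ge1}1/(4r^2)<1/2$. Hence the sum of $2^{-\mathrm{cost}}$ over all nonempty sequences is at most $2q$. So there are at most $2qn$ cheap sequences. We list them in polynomial time by extending prefixes.

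Let $\mathcal C$ consist of all trees $\mathrm{St}(X\cup\Pi)$, where $X$ is the union of at most two cheap sequences (possibly none) and $\Pi\subseteq V$ has between one and six elements. Since $|X\cup\Pi|\le\log n+8$, each tree is computable in polynomial time.

Let $\tilde{\mathcal C}$ consist of all components of all graphs obtained by deleting at most three edges from some $\tilde F$ with $F\in\mathcal C$.

*The partition.* Root $\tilde A$ at a terminal and list the terminals in depth-first preorder as $s_1,\dots,s_q$. The descendants of any vertex form an interval of the preorder, so this list is a traversal. By Lemma 6 its total cost is at most $q(6\log K+56)$.

Cut the list greedily into maximal cheap blocks. Each block but the last, together with the step that follows it, costs more than $\log n$. The number $b$ of blocks is thus at most $m_0/8$.

Mark the first terminal of each block. Let $M$ be the closure of the marked set under lowest common ancestors in $\tilde A$. Then $|M|\le2b$, and $M$ contains the root. The pieces $U_i$ are the singletons of $M$ and the vertex sets of the components of $\tilde A-M$. Degrees are at most three, so $2\le m\le4|M|\le m_0$.

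A singleton piece has at most three leaving edges and at most one terminal. Now let $U$ be a component of $\tilde A-M$. At most one vertex of $M$ has its parent in $U$, because the lowest common ancestor of two such vertices would lie in $U$. So $|\delta(U)|\le2$, and $U$ is a full rooted subtree with at most one full rooted subtree removed. Hence $U$ is the union of at most two preorder intervals. Neither interval contains a marked terminal, so the terminals of each lie consecutively within one block.

Thus, for every piece $U$, the set $T\cap U$ is a union of at most two cheap sequences, and $|\Pi(U)|\le6$. By Lemma 8, $F=A\langle U\rangle$ belongs to $\mathcal C$. Since $\tilde A[U]\subseteq\tilde F\subseteq\tilde A$, the tree $\tilde A[U]$ is a component of $\tilde F-\delta(U)$. So it belongs to $\tilde{\mathcal C}$. ∎

## 5. Assembling the pieces

Fix a set $O$ of three points whose triangle contains $\tilde V$ in its interior. For the analysis, extend $\tilde A$ to a straight-line triangulation $\Gamma$ with vertex set $V(\tilde A)\cup O$.

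Let $H$ be the graph on $[m]=\{1,\dots,m\}$ in which distinct $i,j$ are adjacent if $\Gamma$ has an edge between $U_i$ and $U_j$. It is a minor of $\Gamma$, so it is planar. Planar graphs on at most $m_0$ vertices have treewidth $O(\sqrt{m_0})$ [14, Chapter 7]. We can therefore fix, without knowing $H$, an integer $\tau=O(\sqrt{m_0})$ greater than its treewidth.

For $C\subseteq[m]$, write $U_C=\bigcup_{i\in C}U_i$. Call $C$ *narrow* if it has at most $\tau$ neighbours in $H$ outside $C$. Every edge of $\delta(U_C)$ enters one of these neighbouring pieces, so
$$|\Pi(U_C)|\le6\tau\qquad\text{for narrow }C. \tag{2}$$

**Lemma 10.** In time $O^*(n^{O(\tau)})$ we can compute a family $\mathcal X$ of $n^{O(\tau)}$ subsets of $T$ that contains $T\cap U_C$ for every narrow $C$.

*Proof.* Enumerate all unions of the points of $O$, at most $\tau$ trees of $\tilde{\mathcal C}$, and at most $4\tau+2$ segments with ends in $\tilde V\cup O$. Keep those that are plane graphs with at most $3\tau+1$ faces. For each such graph and each set of its open faces, add to $\mathcal X$ the set of terminals in those faces. The size and time bounds are clear.

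Let $C$ be narrow, let $S$ be its set of outside neighbours, and put $Y=U_S\cup O$. Then $U_C$ is a union of components of $\Gamma-Y$. Deleting the at most $3\tau$ edges of $\bigcup_{i\in S}\delta(U_i)$ splits $\tilde A$ into at most $3\tau+1$ trees, each inside $Y$ or disjoint from it. So $\Gamma-Y$ has at most $3\tau+1$ components.

We claim that distinct components of $\Gamma-Y$ lie in distinct faces of $\Gamma[Y]$. Suppose two vertices outside $Y$ lie in the same face. Join them within that face by a polygonal arc in general position. The arc passes through a sequence of triangles of $\Gamma$, and every edge it crosses has an end outside $Y$. The vertices of a triangle are pairwise adjacent, so these ends give a walk between the two vertices in $\Gamma-Y$. This proves the claim.

Let $Z_0$ be the forest consisting of the points of $O$ and the trees $\tilde A[U_i]$ for $i\in S$. Choose a minimal graph $Z$ with $Z_0\subseteq Z\subseteq\Gamma[Y]$ such that distinct components of $\Gamma-Y$ lie in distinct faces of $Z$. Call the edges of $Z$ outside $Z_0$ *extra*.

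If there are no extra edges, $Z$ has one face. Otherwise every face has an extra edge on its boundary, because a forest does not separate the plane. Deleting that edge merges the face with at most one other. By minimality, every face then contains a component of $\Gamma-Y$. In both cases $Z$ has at most $3\tau+1$ faces.

Add the extra edges to $Z_0$ one at a time. Each either joins two components, which happens at most $\tau+2$ times, or creates a face, which happens at most $3\tau$ times. So $Z$ is among the enumerated graphs. The faces of $Z$ that meet $U_C$ contain exactly the terminals of $T\cap U_C$. ∎

*Proof of Theorem 4.* Call a demand $(X,\Pi,\pi)$ *admissible* if $X\in\mathcal X$ and $|\Pi|\le6\tau$. There are $n^{O(\tau)}$ admissible demands. The algorithm is as follows.

1. Set $\mathcal D_1=\mathcal C$.
2. For $r=1,\dots,m_0-1$, start with $\mathcal D_{r+1}=\mathcal D_r$. For each admissible demand, add the lightest graph of the form $F\cup F'$, with $F,F'\in\mathcal D_r$, that meets the demand, if there is one.
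3. Output the lightest connected graph containing $T$ of the form $F\cup F'$ with $F,F'\in\mathcal D_{m_0}$.

The running time is $O^*(n^{O(\tau)})$, and
$$\tau\log n=O\big(\log n+\sqrt{q\log n\log K}\big).$$
This is the claimed bound.

For correctness, take a nice tree decomposition of $H$ with bags of size at most $\tau$ and with empty root and leaf bags [14]. For a node $z$, let $C_z$ be the set of vertices that occur in bags below $z$ but not in the bag of $z$. All outside neighbours of $C_z$ are in that bag, so $C_z$ is narrow. At the root, $C_z=[m]$.

Let $\mathcal L$ consist of the nonempty sets $C_z$ and all singletons. Every $C\in\mathcal L$ with $|C|\ge2$ is a disjoint union of two members $C',C''$ of $\mathcal L$. Indeed, a lowest node with $C_z=C$ is either a forget node or a join node whose two children both have nonempty sets.

We show by induction on $|C|$ that $A\langle U_C\rangle\in\mathcal D_{|C|}$ for every $C\in\mathcal L$ other than $[m]$. For singletons this is Lemma 9. For larger $C$,
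$$A\langle U_C\rangle=A\langle U_{C'}\rangle\cup A\langle U_{C''}\rangle,$$
and both terms lie in $\mathcal D_{|C|-1}$. By Lemma 8, Lemma 10 and (2), this union is the unique lightest subgraph of $G$ meeting some admissible demand. Hence step 2 adds it.

Splitting $[m]$ in the same way shows that $A$ is a candidate in step 3. So $A$ is the output. ∎

## 6. Constructing the chargings

Let $\omega$ be either $w$ or $w^*$. In both cases $A$ has minimum $\omega$-weight among connected subgraphs containing $T$.

For vertices $x,y$ of a path $P$, let $P(x,y)$ consist of the edges and internal vertices of the subpath between them. If $P$ has ends $u,v$, define the *depth* of $x$ on $P$ as
$$r_P(x)=\min\{\omega(P(u,x)),\ \omega(P(x,v))\}.$$
A vertex of positive depth is internal to $P$. The *half* of $P$ at $u$ consists of the vertices for which the first term attains the minimum. The two halves cover $V(P)$.

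**Lemma 11.** Let $x,x'$ be internal vertices of distinct key paths $P,P'$. Let $Z$ be a set of vertices and edges that, together with $x$ and $x'$, forms a connected subgraph. Then $\omega(Z)\ge r_P(x)$.

*Proof.* The path in $A$ from $x$ to $x'$ passes through an end $u$ of $P$. Deleting $P(x,u)$ from $A$ removes no terminal. It leaves two components, one containing $x$ and the other containing $x'$. Adding $Z$ reconnects them. By optimality, $\omega(Z)\ge\omega(P(x,u))\ge r_P(x)$. ∎

In both applications we first restrict to the component containing the terminals, and report infeasibility if there is no such component.

### 6.1 Planar graphs: proof of Theorem 3

Assume $t\ge2$, and scale the weights to integers. Replace each vertex of degree at least four by a path of zero-weight edges, attaching its original edges in their cyclic order. If it was a terminal, make one vertex of the path a terminal. This gives an equivalent planar instance with $O(n)$ vertices and maximum degree at most three.

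Compute a crossing-free straight-line grid drawing [15]. Give all vertices $w$-weight zero, let $T$ be the set of all $t$ terminals, and use $\omega=w^*$.

Define $P\to Q$ if $P$ and $Q$ have a common vertex $x$ with $r_P(x)\ge r_Q(x)$. Call $x$ a *witness*. Property (C1) holds because intersecting paths share a vertex.

For (C2), fix $Q=z_0z_1\dots$. At most six key paths contain an end of $Q$. For any other key path $P\to Q$, a witness has positive depth on $Q$, hence on $P$, so it is internal to $P$.

Suppose two such key paths $P',P$ have witnesses $z_{i'},z_i$ in the half at $z_0$. The witnesses are distinct, so we may assume $0<i'<i$. Then
$$\omega(Q(z_{i'},z_i))<\omega(Q(z_0,z_i))=r_Q(z_i)\le r_P(z_i),$$
contradicting Lemma 11. So each half accounts for at most one further key path, and $\to$ is an $8$-charging. Theorem 4 gives the first assertion.

By Hanan's theorem [16], some shortest rectilinear Steiner tree lies in the grid formed by the horizontal and vertical lines through the input points. This grid is an edge-weighted planar graph with at most $n^2$ vertices. The second assertion follows. ∎

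### 6.2 Disk graphs: proof of Theorem 2

The case $q=1$ is trivial, so assume $q\ge2$.

**Weights.** Let $T$ contain one vertex from each component of $G[R]$. Then $T$ is an independent set. Give edges weight zero and vertices of $R$ weight one. Multiply the given weight of every other vertex by the least power of two greater than $n$. Call the resulting weights $w$.

Adding $R$ to a connected set that contains $T$ keeps it connected, and $w(R)\le n$. Hence $V(A)\setminus R$ is an optimal set of Steiner vertices for $R$.

The *class* of a vertex $v$ is $\lfloor\log w(v)\rfloor$. The number $h$ of classes is at most $\log W+2$.

**Drawing.** Enlarge all radii by the same small amount. Then move the centres slightly so that they are distinct and no three are collinear, without changing the graph. Polynomial bit length suffices, because a positive gap between two input disks is at least $2^{-\mathrm{poly}}$ in the input length. Draw each edge as the segment between the two centres. This segment is covered by the two disks.

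For distinct vertices $u,v$, let
$$\ell(uv)=|uv|-\mathrm{rad}(u)-\mathrm{rad}(v).$$
Thus $uv\in E$ if and only if $\ell(uv)\le0$. In the definition of $w^*$, number the edges in nondecreasing order of $\ell$. Each comparison involves only two square roots and can be made exactly in polynomial time.

**Lemma 12.** The tree $A$ has no crossings.

*Proof.* The tree $A$ is the lightest spanning tree of $G[V(A)]$, so it is the tree that Kruskal's algorithm produces for our edge order. Non-edges have larger $\ell$-values than edges. Hence $A$ is a minimum spanning tree for $\ell$ in the complete graph on $V(A)$.

Suppose its edges $ab$ and $cd$ cross. Name their ends so that the tree path between the two edges joins $b$ to $c$. Replacing them by $ac$ and $bd$ gives another spanning tree. The radii cancel, and $|ac|+|bd|<|ab|+|cd|$ by the triangle inequality. This contradicts minimality. ∎

Theorem 4 with the complete relation now gives the bound of Theorem 2 with $K=2q$. It remains to construct an $O(h\sigma^8)$-charging. Write $N[z]$ for the closed neighbourhood of $z$.

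**Lemma 13.** There is $\Delta=O(\sigma^4)$ such that $|N[z]\cap V(A)|\le\Delta$ for every $z\in V$.

*Proof.* Scale the original radii into $[1,\sigma]$. The centres of vertices within graph distance two of $z$ lie in a square of side $8\sigma$. Centres in a common unit square form a clique. So these vertices are covered by $\mu=\lceil8\sigma\rceil^2$ cliques.

Let $C\subseteq N[z]\cap V(A)$ be a clique. It contains at most one vertex of $T$. For each $v\in C\setminus T$, optimality implies that $G[V(A)]-v$ is disconnected. Choose a neighbour $v'$ of $v$ in a component that is disjoint from $C\setminus\{v\}$.

Take distinct $u,v\in C\setminus T$. In $G[V(A)]-v$, the vertex $u'$ lies in the component of $u$, and $v'$ does not. Hence the vertices $v'$ are distinct and pairwise nonadjacent. They are within distance two of $z$, so there are at most $\mu$ of them. Thus $|C|\le\mu+1$, and we can take $\Delta=\mu(\mu+1)$. ∎

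In particular, $A$ has maximum degree at most $\Delta$, and each $N[z]$ meets at most $\Delta^2$ key paths.

**The charging.** Use $\omega=w$. Define $P\to Q$ if there are $x\in V(P)$ and $z\in V(Q)$ with
$$x\in N[z]\qquad\text{and}\qquad r_P(x)\ge r_Q(z).$$
Call $(x,z)$ a *witness*. If the drawings of $P$ and $Q$ intersect, a disk of $P$ meets a disk of $Q$. This gives (C1).

For (C2), fix $Q=z_0z_1\dots$ and consider witnesses whose second vertex is in the half at $z_0$. In this half,
$$r_Q(z_i)=w(z_1)+\dots+w(z_{i-1}).$$
Call $z_0$ *exceptional*, and likewise the first two vertices of each class among $z_1,z_2,\dots$. At most $(2h+1)\Delta^2$ key paths have a witness with an exceptional second vertex.

Suppose distinct key paths $P',P$ have witnesses $(x',z_{i'})$ and $(x,z_i)$, where $i'\le i$ and both $z_{i'}$ and $z_i$ are non-exceptional vertices of the same class $a$. Two vertices of class $a$ occur among $z_1,\dots,z_{i'-1}$. Therefore
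$$r_Q(z_i)\ge r_Q(z_{i'})\ge2^{a+1}>w(z_i).$$
In particular, $x'$ and $x$ have positive depth, so they are internal to $P'$ and $P$.

Let $Z$ consist of the subpath $z_{i'}\dots z_i$, including its ends, and the edges $x'z_{i'}$ and $xz_i$ where needed. Edges have weight zero, so
$$w(Z)=r_Q(z_i)-r_Q(z_{i'})+w(z_i)<r_Q(z_i)\le r_P(x).$$
This contradicts Lemma 11.

Thus each class accounts for at most one further key path in each half. Property (C2) holds with the constant
$$2\big((2h+1)\Delta^2+h\big)=O(h\sigma^8).$$
Its logarithm is $O(\log(\sigma+\log(2W)))$, and the relation is computable in polynomial time. Theorem 2 follows from Theorem 4. ∎

### 6.3 Proof of Theorem 1

The first assertion is Theorem 2 with $\sigma=W=1$.

A vertex of a unit disk graph has at most five pairwise nonadjacent neighbours. Adding one Steiner vertex therefore reduces the number of components by at most four. If $q>4k+1$, we answer no. Otherwise $q\le\min\{t,4k+1\}$, and the first assertion gives the stated time. ∎
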